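\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[An obstruction to measure contraction]{An Obstruction to Measure
Contraction for Distributions with Goh--Legendre Extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025 S.~Borza and L.~Rizzi found that the Martinet and Engel structures do
not have the measure contraction property. They conjectured that it fails
whenever an abnormal geodesic satisfies the Goh and the strong generalized
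Legendre conditions. We prove this conjecture for distributions of arbitrary
rank and step, under a weaker hypothesis imposed at a single point. For Carnot
groups satisfying a second order bracket condition we obtain a necessary and
sufficient algebraic criterion. The proof turns the second variation along an abnormal
extremal into a lower barrier for the distance.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a smooth bracket generating distribution of rank $l$ on a connected
$n$-dimensional manifold $M$. A Euclidean metric on $D$ defines the
sub-Riemannian distance $d$. Fix a measure $\mu$ with smooth positive density.
Given $p\in M$ and $A\subset M$, let $Z_t(p,A)$ be the set of points
$\gamma(t)$, where $\gamma\colon[0,1]\to M$ runs over the constant speed
minimizers from $p$ to the points of $A$. The question is \emph{how fast the
measure of $Z_t(p,A)$ can decrease as $t$ decreases from $1$}.

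The \emph{measure contraction property} $\MCP(K,N)$ of S.~Ohta and
K.-T.~Sturm \cite{ohta,sturm} bounds this rate as if the Ricci curvature were at
least $K$ and the dimension at most $N$. We need only one consequence of it: for
every $p$ and every bounded open set $U$ there is a finite exponent, again
denoted by $N$, such that
\begin{equation}\label{contr}
\mu\bigl(Z_t(p,A)\bigr)\geq t^N\mu(A)\quad
\text{for all compact } A\subset U,\ 0<t\leq 1.
\end{equation}
For $K\geq0$ this is the inequality $\MCP(0,N)$. For $K<0$ one increases the
exponent, using $\sinh(ta)/\sinh a\geq t^{a\coth a}$.

The stronger curvature-dimension condition never holds if $D\neq TM$
\cite{jui2}, so $\MCP$ is its usual substitute. It was established by
N.~Juillet for the Heisenberg groups \cite{jui1} and by L.~Rifford for Carnot
groups without nontrivial abnormal minimizers \cite{rif}. Z.~Badreddine and
L.~Rifford \cite{badr} proved it for compact analytic structures of step~2 and
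for Carnot groups whose distance is locally Lipschitz in charts outside the
diagonal.

In the opposite direction, Borza and Rizzi \cite{borza} showed that the Martinet
structure satisfies no $\MCP(K,N)$. By studying the behavior of $\MCP$ under
quotients, they extended this to structures whose tangent cone at some point has
a Martinet quotient, such as the Engel group. In rank greater than~2 such a
quotient need not exist. Their work left the conjecture that \textbf{the measure
contraction property fails as soon as there is an abnormal geodesic satisfying
the Goh condition and the strong generalized Legendre condition}.

Here we prove this conjecture. It turns out that the Legendre form may be only
semidefinite, provided it is not zero, and that one covector at one point is
enough. At regular points the Legendre form may also be replaced by its analogs
of higher order. No Sard or non-branching property is assumed. For a class of
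Carnot groups of unrestricted step we show that there are no other obstructions,
which gives a converse to the theorem of Badreddine and Rifford in this class.

Our construction is related to the symplectification idea of B.~Doubrov and I.~Zelenko \cite{dz},
which goes back to \cite{agrzel,zelvar}. They lift a rank 2 distribution to
$T^*M$ and read its geometry from the Jacobi curves of the abnormal extremals in
$(D^2)^\perp\backslash(D^3)^\perp$. We use the second variation to select a
Lagrangian submanifold through the end of the extremal. Its generating function
gives functions that touch $\frac12d^2$ from below and have arbitrarily large
sub-Laplacian, which is incompatible with \eqref{contr}.

\section{Legendre pairs of a distribution}

Let $X_1,\dots,X_l$ be a local orthonormal frame of $D$, and put
$X_v=\sum v_iX_i$ for $v\in\R^l$. Denote by $D^i(q)$ the span of the values at
$q$ of the brackets of length at most $i$, and by $(D^i)^\perp(q)$ its
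annihilator. The point $q$ is \emph{regular} if all $\dim D^i$ are constant near
it. For a fixed $u\in\R^l$ write $X_v^{(a)}=(\ad X_u)^aX_v$.

\begin{defin}\label{pair}
Let $j\geq0$, $u\neq0$ and $\lambda\in(D^{2j+2})^\perp(q)$. We call
$(u,\lambda)$ a Legendre pair of order $j$ at $q$ if
\begin{equation}\label{goh}
\bigl\langle\lambda,[X_u,[X_v^{(a)},X_{v'}^{(b)}]](q)\bigr\rangle=0
\quad\text{for all } v,v' \text{ and } a+b=2j,
\end{equation}
and the form
$Q(v,v')=\bigl\langle\lambda,[X_v^{(j)},X_{v'}^{(j+1)}](q)\bigr\rangle$
is semidefinite and nonzero.
\end{defin}

The form $Q$ is symmetric by \eqref{goh} and the Jacobi identity. Since
$\lambda$ annihilates all shorter brackets, its value on a bracket of length
$2j+3$ depends only on the values of the entries at $q$. So the definition
depends neither on the frame nor on the metric. Replacing $\lambda$ by
$-\lambda$ and rescaling $u$, we may assume that $Q\geq0$ and $|u|=1$. For
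$j>0$ the form $Q$ is the one in the classical higher order Legendre--Clebsch
condition (see \cite{krener}).

An abnormal extremal $\lambda(t)$ with control $u(t)\neq0$ is called a
\emph{Goh--Legendre extremal} if it lies in $(D^2)^\perp$ (the Goh condition)
and for almost every $t$ the form
$v\mapsto\langle\lambda(t),[X_v,[X_{u(t)},X_v]]\rangle$ is definite on
$u(t)^\perp$ (the strong generalized Legendre condition), cf.~\cite{agrsar}.

\begin{prop}\label{GL}
If $\lambda(t)$ is a Goh--Legendre extremal, then $(u(t),\lambda(t))$ is a
Legendre pair of order $0$ for almost every $t$.
\end{prop}

{\bf Proof.} For any vector field $Y$ one has
$\frac{d}{dt}\langle\lambda(t),Y\rangle=\langle\lambda(t),[X_{u(t)},Y]\rangle$
almost everywhere. Taking $Y=[X_i,X_k]$ we get \eqref{goh} with $j=0$. The form
$Q$ has $u(t)$ in its kernel and is definite on $u(t)^\perp$. This subspace is
nonzero, because a proper bracket generating distribution has $l\geq2$. $\Box$
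\medskip

For $l=2$ the Legendre pairs of order $0$ are exactly the points of
$(D^2)^\perp\backslash(D^3)^\perp$ together with the projections of the
characteristic directions of \cite{dz}.

We recall the facts on the nilpotent approximation that will be used (see
\cite{bell,jean} and \cite[Chapter 10]{abb}). Take privileged coordinates
$x^1,\dots,x^n$ centered at $q$, with dilations $\delta_\e$. The subspace
$D^i(q)$ is spanned by the coordinate directions of weight at most $i$. As
$\e\to0$,
\begin{equation}\label{blow}
\e(\delta_{1/\e})_*X_i\to\wh X_i\ \text{ in } C^\infty_{\rm loc},\qquad
\e^{-1}d(q,\delta_\e\,\cdot)\to\wh d(0,\cdot)\ \text{ in } C^0_{\rm loc}.
\end{equation}
The fields $\wh X_i$ are polynomial, complete, divergence free and homogeneous
of degree $-1$. They generate a nilpotent Lie algebra and define the distance
$\wh d$ on $\R^n$. The coordinates $x=(x^1,\dots,x^l)$ of weight one can be
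chosen so that $\wh X_vx=v$. If $q$ is regular, then $\R^n$ is a Carnot group
and the $\wh X_i$ are left-invariant. Put $\wh\Delta=\sum\wh X_i^2$.

Given a Legendre pair of order $j$, let $\wh\lambda\in T_0^*\R^n$ be the
component of $\lambda$ of weight $2j+3$. For an iterated bracket $X_I$ of length
$|I|$, homogeneity gives
\begin{equation}\label{hat}
\langle\wh\lambda,\wh X_I(0)\rangle=
\begin{cases}\langle\lambda,X_I(q)\rangle,&|I|=2j+3,\\
0,&|I|\neq 2j+3.\end{cases}
\end{equation}

\section{The generating function of the Jacobi curve}\label{secJ}

In this section $(u,\lambda)$ is a Legendre pair of order $j$ at $q$ with
$|u|=1$ and $Q\geq0$. We assume that \emph{either $j=0$ or $q$ is regular}.

Let $P_t$ be the flow of $\wh X_u$. Put $y=P_1(0)$ and define
$\lambda_1\in T_y^*\R^n$ by $P_1^*\lambda_1=\wh\lambda$. Transport the frame
along the line $P_t(0)$ to its end:
$$
Y_t^v=(P_{1-t})_*\wh X_v=(P_1)_*\sum_{a\geq0}\frac{t^a}{a!}\,\wh X_v^{(a)},
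\qquad 0\leq t\leq1.
$$
The sum is finite. Since $x\circ P_t=x+tu$, we have $Y_t^vx=v$ and $x(y)=u$.

\begin{lemma}\label{flat}
For all $s,t,v,v'$ one has $\langle\lambda_1,Y_t^v(y)\rangle=0$ and
\begin{equation}\label{pairing}
\bigl\langle\lambda_1,[Y_s^v,Y_t^{v'}](y)\bigr\rangle
=(-1)^j\,\frac{(t-s)^{2j+1}}{(2j+1)!}\,Q(v,v').
\end{equation}
\end{lemma}

{\bf Proof.} By \eqref{hat} only the brackets of length $2j+3$ contribute. The
first claim follows from $X_v^{(2j+2)}=-[X_u,[X_v^{(2j)},X_u]]$ and
\eqref{goh}. For the second, put
$\beta_{ab}=\langle\lambda,[X_v^{(a)},X_{v'}^{(b)}](q)\rangle$ for $a+b=2j+1$.
Condition \eqref{goh} says that $\beta_{a+1,b}=-\beta_{a,b+1}$ when $a+b=2j$.
Hence $\beta_{ab}=(-1)^{a-j}Q(v,v')$. It remains to sum
$\beta_{ab}\,s^at^b/(a!\,b!)$. $\Box$
\medskip

Let us explain the symplectic meaning of this lemma. The first claim says that
the line has an abnormal lift ending at $\lambda_1$. The Hamiltonian lifts of
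the fields $Y_t^v$, $v\in\R^l$, span a subspace
$\Gamma(t)\subset T_{\lambda_1}(T^*\R^n)$. This is the kernel of the restriction
of the symplectic form to the annihilator of the distribution, carried along the
extremal. In rank 2 it is the space from which, together with the vertical
space, the Jacobi curve of \cite{dz} is built. The left-hand side of
\eqref{pairing} is the symplectic pairing between $\Gamma(s)$ and $\Gamma(t)$.
So, modulo the kernel of this pairing, the curve is a sum of
$\operatorname{rank}Q$ rational normal curves of degree $2j+1$. We now choose a
Lagrangian submanifold through $\lambda_1$, the graph of a differential $dz$,
adapted to the osculating flag of this curve at $t=1$.

For $w\in L^2([0,1],\R^l)$ let $E(w)$ be the endpoint of the trajectory of
$\wh X_{u+w(t)}$ starting at $0$. Put
$$
W(\tau)=\int_0^\tau\frac{(\tau-s)^j}{j!}\,w(s)\,ds .
$$

\begin{prop}\label{gen}
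There is a smooth function $z$ on $\R^n$ such that $z(y)=0$,
$dz(y)=\lambda_1$, $\wh\Delta z(y)=0$ and, as $w\to0$ in $L^2$,
\begin{equation}\label{second}
z\bigl(E(w)\bigr)=-\frac12\int_0^1Q\bigl(W(\tau),W(\tau)\bigr)\,d\tau
+O(\|w\|^3).
\end{equation}
\end{prop}

{\bf Proof.} Consider the polynomial
$$
\kappa(s,t)=-\frac1{(j!)^2}\int_t^1(\tau-s)^j(\tau-t)^j\,d\tau .
$$
It has degree at most $j$ in $s$, it vanishes for $t=1$, and
\begin{equation}\label{skew}
\kappa(s,t)-\kappa(t,s)=\frac1{(j!)^2}\int_s^t(\tau-s)^j(\tau-t)^j\,d\tau
=(-1)^j\frac{(t-s)^{2j+1}}{(2j+1)!}.
\end{equation}
We look for $z$ such that
\begin{equation}\label{hess}
(Y_s^vY_t^{v'}z)(y)=\kappa(s,t)\,Q(v,v')\quad\text{for all }s,t,v,v'.
\end{equation}

Take any $z_0$ with $z_0(y)=0$ and $dz_0(y)=\lambda_1$. Let
$\mathcal F=\bigoplus_{s\in[0,1]}\R^l$ be the space of finite formal sums
$\alpha=\sum_i(s_i,v_i)$. Define a bilinear form on $\mathcal F$ by
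$$
S\bigl((s,v),(t,v')\bigr)=\kappa(s,t)Q(v,v')-(Y_s^vY_t^{v'}z_0)(y).
$$
It is symmetric by \eqref{pairing} and \eqref{skew}. Put
$Y_\alpha=\sum_iY_{s_i}^{v_i}$. We claim that $Y_\alpha(y)=0$ implies
$S(\alpha,\cdot)=0$. The term with $z_0$ clearly vanishes. For the term with
$\kappa$ it is enough to check that
\begin{equation}\label{mom}
\sum_is_i^a\,Q(v_i,\cdot)=0,\qquad 0\leq a\leq j.
\end{equation}
If $j=0$, this follows from $\sum_iv_i=(Y_\alpha x)(y)=0$. If $q$ is regular,
the field $Y_\alpha$ is left-invariant, so it vanishes identically. Then
\eqref{pairing} gives $\sum_i(t-s_i)^{2j+1}Q(v_i,\cdot)=0$ for all $t$, and
\eqref{mom} follows.

Thus $S$ descends to a symmetric form on the span of the vectors $Y_s^v(y)$.
Extend it to $T_y\R^n$. Let $z_1$ be the quadratic polynomial that vanishes at
$y$ together with its differential and has this form as its Hessian. Then
$z=z_0+z_1$ satisfies \eqref{hess}. Since $Y_1^v=\wh X_v$ and $\kappa(1,1)=0$,
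we get $\wh\Delta z(y)=0$.

If $\gamma(t)$ is the trajectory with control $u+w$, then
$\eta(t)=P_{1-t}(\gamma(t))$ solves $\dot\eta=Y_t^{w(t)}(\eta)$ and joins $y$ to
$E(w)$. Iterating the integral equation for $z(\eta(t))$, we obtain
$$
z\bigl(E(w)\bigr)=\int_0^1(Y_t^{w(t)}z)(y)\,dt
+\iint_{s<t}(Y_s^{w(s)}Y_t^{w(t)}z)(y)\,ds\,dt+O(\|w\|^3).
$$
The first integral is zero by Lemma \ref{flat}. By \eqref{hess} the second one
equals
$$
-\int_0^1d\tau\iint_{s<t<\tau}\frac{(\tau-s)^j(\tau-t)^j}{(j!)^2}\,
Q\bigl(w(s),w(t)\bigr)\,ds\,dt=-\frac12\int_0^1Q(W,W)\,d\tau.\quad\Box
$$

\section{Measure contraction and the sub-Laplacian}

Put $\nabla\vf=\sum(X_i\vf)X_i$ and
$\Delta\vf=\operatorname{div}_\mu\nabla\vf$. It is well known that measure
contraction implies a Laplacian comparison (see \cite{cavmon} for essentially
non-branching spaces). We need it in the viscosity sense at points where the
distance is not smooth, so we give a direct proof.

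\begin{lemma}\label{comp}
Assume \eqref{contr} for a point $p$ and an open set $U$, and let
$f=\frac12d(p,\cdot)^2$. If $\vf$ is smooth and $f-\vf$ has a local minimum at
$y\in U$, then $\Delta\vf(y)\leq N$.
\end{lemma}

{\bf Proof.} Suppose that $\Delta\vf(y)>N$. Subtracting from $\vf$ a constant
and the fourth power of the coordinate distance to $y$, we may assume that the
minimum is strict and equal to $0$. Choose a small neighborhood $O\subset U$ of
$y$ on which $\Delta\vf>N$. For small $\e>0$ the function
$\psi=\max(\vf+\e-f,0)$ has compact support in $O$. Extend it by zero, and put
$$
V=\{\psi>0\},\qquad \rho=d(p,\cdot),\qquad a=|\nabla\vf|.
$$
We compare two deformations of $V$. All remainders below are uniform on
$\overline V$.

First we move backward along the minimizers. If $\gamma$ is a minimizer from $p$
to $y'\in\overline V$, then $f(\gamma(t))=t^2f(y')$ and
$$
\vf(y')-\vf(\gamma(t))\leq(1-t)\rho(y')a(y')+o(1-t).
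$$
Hence $\psi(\gamma(t))\geq\theta_t(y')$ for $t$ close to $1$, where
$$
\theta_t=\psi+(1-t)(\rho^2-\rho a)-o(1-t)
$$
and the last term is taken independent of the point. For $c>0$ the set
$A_c=\{y'\in\overline V:\theta_t(y')\geq c\}$ is compact, and
$Z_t(p,A_c)\subset\{\psi\geq c\}$. So $\mu\{\psi\geq c\}\geq t^N\mu(A_c)$.
Integration in $c$ gives $\int\psi\,d\mu\geq t^N\int_V\theta_t\,d\mu$. Letting
$t\to1$, we get
\begin{equation}\label{back}
\int_V(\rho^2-\rho a)\,d\mu\leq N\int\psi\,d\mu .
\end{equation}

Next we move forward along the flow $\Phi_s$ of $\nabla\vf$. Its trajectories
are horizontal and have speed $a$. Therefore on $V$, for small $s>0$,
$$
\vf\circ\Phi_s=\vf+sa^2+o(s),\qquad f\circ\Phi_s\leq f+s\rho a+o(s).
$$
Since $\psi\geq0$ everywhere, it follows that
$$
\int\psi\circ\Phi_s\,d\mu\geq\int\psi\,d\mu+s\int_V(a^2-\rho a)\,d\mu-o(s).
$$
By the change of variables formula the left-hand side is
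$\int\psi\,(1-s\Delta\vf)\,d\mu+o(s)$. Thus
\begin{equation}\label{forw}
\int_V(a^2-\rho a)\,d\mu\leq-\int\psi\,\Delta\vf\,d\mu .
\end{equation}
Adding \eqref{back} and \eqref{forw}, we arrive at the contradiction
$$
0\leq\int_V(\rho-a)^2d\mu\leq\int\psi\,(N-\Delta\vf)\,d\mu<0.\quad\Box
$$

\begin{lemma}\label{tang}
Assume \eqref{contr} for $p=q$ and a neighborhood $U$ of $q$, and let
$\wh f=\frac12\wh d(0,\cdot)^2$. If $\vf$ is smooth and $\wh f-\vf$ has a local
minimum at $y\in\R^n$, then $\wh\Delta\vf(y)\leq N$.
\end{lemma}

{\bf Proof.} As before, we may assume that the minimum is strict. By
\eqref{blow} the functions $\e^{-2}f\circ\delta_\e-\vf$ have local minima at
points $y_\e\to y$. Apply Lemma \ref{comp} to $\vf_\e=\e^2\vf\circ\delta_{1/\e}$
at the point $\delta_\e y_\e$, which lies in $U$ for small $\e$. We get
$\Delta\vf_\e(\delta_\e y_\e)\leq N$. The left-hand side tends to
$\wh\Delta\vf(y)$, by \eqref{blow} and because the rescaled density of $\mu$
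tends to a positive constant in $C^\infty_{\rm loc}$. $\Box$

\section{The main theorem}

Let $G$ be a Carnot group with Lie algebra $\g=\g_1\oplus\g_2\oplus\cdots$, a
left-invariant metric and the Haar measure. Its Legendre pairs will be taken at
the identity $e$. We say that $G$ is \emph{generated to second order} if for
every nonzero $u\in\g_1$
\begin{equation}\label{two}
\g=\sum_{a\geq0}(\ad u)^a\g_1+\sum_{a,b\geq0}
\bigl[(\ad u)^a\g_1,(\ad u)^b\g_1\bigr].
\end{equation}
This always holds in step 2. In step 3 it means that $[\g_1,[u,\g_1]]=\g_3$ for
all $u\neq0$.
\medskip

{\bf Theorem.} \emph{{\rm(1)} Suppose that $D$ has a Legendre pair of order $0$
at a point $q$, or a Legendre pair of any order at a regular point $q$. Then,
for any metric on $D$ and any smooth positive measure, inequality \eqref{contr}
with $p=q$ fails for every neighborhood $U$ of $q$ and every $N$. In particular,
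a sub-Riemannian manifold with a Goh--Legendre extremal satisfies $\MCP(K,N)$
for no $K$ and $N$.}

\emph{{\rm(2)} For a Carnot group generated to second order the following are
equivalent:}
\begin{itemize}
\item[(a)] \emph{$\MCP(0,N)$ holds for some $N$;}
\item[(b)] \emph{$\MCP(K,N)$ holds for some $K$ and $N$;}
\item[(c)] \emph{there are no Legendre pairs;}
\item[(d)] \emph{the distance is locally Lipschitz in charts outside the
diagonal.}
\end{itemize}
\medskip

{\bf Proof of part (1).} We use the notation of Section \ref{secJ}. Put
$\ell=\langle u,x\rangle-\frac12$. Since $x(E(w))=u+\int_0^1w\,dt$, we have
$\frac12\|u+w\|^2-\ell(E(w))=\frac12\|w\|^2$. Half of the squared distance is
the infimum of the energy, so
\begin{equation}\label{excess}
(\wh f-\ell)(y')=\inf\bigl\{\tfrac12\|w\|^2:E(w)=y'\bigr\}.
\end{equation}
The left-hand side is continuous and vanishes at $y$. Hence for $y'$ near $y$
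only small $w$ matter in \eqref{excess}. Consequently, if a smooth function
$\chi$ satisfies
\begin{equation}\label{touch}
\chi(y)=0,\qquad\chi\bigl(E(w)\bigr)\leq\tfrac12\|w\|^2\ \text{ for all small }w,
\end{equation}
then $\wh f-\ell-\chi$ has a local minimum at $y$.

Let $v_0$ be a unit eigenvector of $Q$ with eigenvalue $m>0$, and fix any $R>0$.
The embedding $H^{j+1}(0,1)\subset C^j[0,1]$ is compact. So, by Ehrling's lemma,
there is $\Lambda>0$ such that
\begin{equation}\label{ehr}
R\,\omega^{(j)}(1)^2\leq\tfrac12\|\omega^{(j+1)}\|^2+\Lambda m\|\omega\|^2
\quad\text{for all }\omega\in H^{j+1}(0,1),
\end{equation}
the norms being those of $L^2$. With $z$ from Proposition \ref{gen}, set
$$
\chi=\Lambda z+\tfrac R2\langle v_0,x-u\rangle^2 .
$$
Apply \eqref{ehr} to $\omega=\langle v_0,W\rangle$. We have
$$
\omega^{(j+1)}=\langle v_0,w\rangle,\qquad
\omega^{(j)}(1)=\langle v_0,x(E(w))-u\rangle,\qquad Q(W,W)\geq m\omega^2 .
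$$
Together with \eqref{second} this gives
$\chi(E(w))\leq\frac14\|w\|^2+O(\|w\|^3)$. So \eqref{touch} holds.

On the other hand, $\wh\Delta\ell=0$ and $\wh\Delta z(y)=0$, whence
$\wh\Delta(\ell+\chi)(y)=R$. If \eqref{contr} were true, Lemma \ref{tang} would
give $R\leq N$. This is impossible, since $R$ is arbitrary. The last assertion
of part (1) follows from Proposition \ref{GL}. $\Box$
\medskip

{\bf Proof of part (2).} The implication (a)$\Rightarrow$(b) is trivial, and
(b)$\Rightarrow$(c) is part (1). The implication (d)$\Rightarrow$(a) is the
theorem of \cite{badr}: a Carnot group whose distance is locally Lipschitz
outside the diagonal satisfies $\MCP(0,N)$ for some $N$. It remains to find a
Legendre pair when (d) fails. The first step below follows the known relation
between the Lipschitz property and the index of the second variation
\cite{agrlee,agrsar}, with subgradients used as in \cite{riftre}.

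For a horizontal Lipschitz curve $\gamma\colon[0,1]\to G$ and $\lambda\in\g^*$
put
$$
\Omega(s,t)(v,v')=\lambda\bigl([\Ad_{\gamma(s)}v,\Ad_{\gamma(t)}v']\bigr),\qquad
H(w)=\iint_{s<t}\Omega(s,t)\bigl(w(s),w(t)\bigr)\,ds\,dt,
$$
where $v,v'\in\g_1$ and $w\in L^2([0,1],\g_1)$. Call $(\gamma,\lambda)$
\emph{admissible} if $\lambda\neq0$, $\lambda(\Ad_{\gamma(t)}\g_1)=0$ for all
$t$, and $H$ has positive index at most $n$. The bound on the index is preserved
by uniform limits of the kernels $\Omega$. It is also preserved by restricting a
kernel to a subinterval and rescaling that subinterval to $[0,1]$.

\emph{Step 1: there is an admissible pair with nonconstant $\gamma$.} By
left-invariance, $f=\frac12d(e,\cdot)^2$ is not Lipschitz near some point
$y\neq e$. A continuous function with bounded proximal subgradients on a ball is
Lipschitz there \cite[Chapter 1, Theorem 7.3]{clsw}. So there are points
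$y_\nu\to y$ and smooth functions $\vf_\nu$ such that $f-\vf_\nu$ has a local
minimum at $y_\nu$ and $|\lambda_\nu|\to\infty$. Here $\lambda_\nu\in\g^*$ is
the right translate of $d\vf_\nu(y_\nu)$.

Let $\gamma_\nu$ be a constant speed minimizer from $e$ to $y_\nu$, with control
$c_\nu$. Then $c_\nu$ is a local minimum of the energy minus the value of
$\vf_\nu$ at the endpoint. The control $c_\nu+w$ leads to the point
$\exp(\xi)\,y_\nu$, where, with $\zeta(t)=\Ad_{\gamma_\nu(t)}w(t)$,
$$
\xi=\int_0^1\zeta\,dt+\frac12\iint_{s<t}[\zeta(s),\zeta(t)]\,ds\,dt+O(\|w\|^3).
$$
Let $H_\nu$ be the form $H$ of $(\gamma_\nu,\lambda_\nu)$. The first and second
order conditions for a minimum read
$$
\lambda_\nu(\Ad_{\gamma_\nu(t)}v)=\langle c_\nu(t),v\rangle,\qquad
H_\nu(w)\leq\|w\|^2\ \text{ if }\ \int_0^1\zeta\,dt=0 .
$$
Pass to a subsequence such that $\gamma_\nu$ converges uniformly to a horizontal
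curve $\gamma$ from $e$ to $y$, and $\lambda_\nu/|\lambda_\nu|\to\lambda$. The
$c_\nu$ are uniformly bounded, so $\lambda(\Ad_{\gamma(t)}\g_1)=0$.

Suppose that $H$ is positive definite on a subspace of dimension $n+1$. Then
$H_\nu(w)>\|w\|^2$ for all nonzero $w$ in this subspace when $\nu$ is large. But
the subspace contains a nonzero solution of the $n$ linear equations
$\int\zeta\,dt=0$. This contradiction shows that $(\gamma,\lambda)$ is
admissible.

\emph{Step 2: $\gamma$ can be taken to be a line.} Let $t_0<1$ be a Lebesgue
point of the control of $\gamma$, with value $u\neq0$. The pairs
$$
\gamma_\e(t)=\delta_{1/\e}\bigl(\gamma(t_0)^{-1}\gamma(t_0+\e t)\bigr),\qquad
\lambda^\e=\lambda\circ\Ad_{\gamma(t_0)}\circ\,\delta_\e
$$
have the kernels $\e^2\Omega(t_0+\e s,t_0+\e t)$ and are admissible. The curves
$\gamma_\e$ converge uniformly to $\exp(tu)$. A limit point of
$\lambda^\e/|\lambda^\e|$ therefore gives an admissible pair
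$(\exp(tu),\lambda)$.

\emph{Step 3: the leading term of the Jacobi curve.} Now $\Omega$ is a
polynomial in $s$ and $t$, and it is nonzero by \eqref{two}. Write
$\Omega=(t-s)^rB(s,t)$ with $B(t,t)\not\equiv0$. Choose $t_1\in(0,1)$ with
$B_0=B(t_1,t_1)\neq0$. Then
$$
\e^{-r}\Omega(t_1+\e s,t_1+\e t)\to(t-s)^rB_0 .
$$
Hence the form $H_0$ with the kernel $(t-s)^rB_0$ has finite positive index. Let
$\lambda'$ be the component of $\lambda\circ e^{t_1\ad u}$ in $\g_{r+2}^*$. The
component in $\g_i^*$ contributes to the kernel a homogeneous polynomial of
degree $i-2$. Therefore
\begin{equation}\label{lead}
\lambda'\bigl([e^{s\ad u}v,e^{t\ad u}v']\bigr)=(t-s)^rB_0(v,v').
\end{equation}
In particular, $B_0$ is symmetric for odd $r$ and skew-symmetric for even $r$.

For $w=\omega^{(r+1)}$ with $\omega\in C_c^\infty((0,1),\g_1)$ we have
$$
H_0(w)=r!\int_0^1B_0\bigl(\omega,\omega^{(r+1)}\bigr)\,dt .
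$$
If this were positive for one $\omega$, then rescaled copies of $\omega$ with
disjoint supports would make the index infinite. So it is always nonpositive.

For even $r$ the substitution $t\mapsto1-t$ changes the sign of the integral.
The integral then vanishes for all $\omega$, and polarization gives $B_0=0$, a
contradiction. Thus $r=2j+1$, and
$$
H_0(w)=(-1)^{j+1}r!\int_0^1B_0\bigl(\omega^{(j+1)},\omega^{(j+1)}\bigr)\,dt .
$$
It follows that $(-1)^jB_0\geq0$. Applying $\partial_s+\partial_t$ to
\eqref{lead}, we get \eqref{goh} for $(u,\lambda')$. Comparing the coefficients
of $s^jt^{j+1}$ in \eqref{lead}, we get $Q=(-1)^jr!\,B_0$. So $(u,\lambda')$ is
a Legendre pair of order $j$. $\Box$

\section{Discussion}

\subsection{Groups without Martinet quotients}
Let $k\geq2$ and $\epsilon_i=\pm1$. Consider the $(2k+2)$-dimensional Carnot
algebra with the nonzero brackets
$$
[u,v_i]=w_i,\qquad[v_i,w_i]=\epsilon_i\,c,\qquad1\leq i\leq k.
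$$
One checks at once that $[\g_1,[u',\g_1]]=\R c$ for every nonzero $u'\in\g_1$.
So the group is generated to second order. The same relation shows that every
graded quotient of step 3 has rank $k+1$. Hence the algebra does not map onto
the Engel algebra, which is the algebra generated by the Martinet frame.

Condition \eqref{goh} singles out the direction of $u$, and then $Q$ is a
multiple of $\operatorname{diag}(0,\epsilon_1,\dots,\epsilon_k)$. By the
Theorem, the group has the measure contraction property if and only if the signs
$\epsilon_i$ are not all equal. Thus the property distinguishes real forms of
one complex Lie algebra, already in dimension 6.

\subsection{Other measures}
On a Carnot group with a Legendre pair, no Radon measure $\mu$ of full support
satisfies $\MCP(K,N)$. Indeed, \eqref{contr} is linear in $\mu$, and left
translations are isometries. So \eqref{contr} would hold near $e$ for the smooth
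positive measure $A\mapsto\int h(g)\mu(gA)\,dg$, where $h\geq0$ is a nonzero
smooth function with compact support. This contradicts part (1).

\subsection{The remaining case}
Condition \eqref{two} was used only to ensure that $\Omega\neq0$ in Step 3. So
the Theorem and its proof decide the measure contraction property for every
Carnot group, with one exception. This is a group that has no Legendre pairs,
but in which some horizontal line has an abnormal lift with $\Omega\equiv0$. For
such a lift the symplectic pairing along the Jacobi curve is trivial, and
variations of third and higher order have to be considered. We do not settle
this case: \emph{which of these groups have the measure contraction property?}

\end{document}
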